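\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Residual Tail Dependence of Exponential-Tailed\\ Moving Average Processes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moving averages of exponential-tailed L\'evy noise are used to model non-Gaussian data in time and space, and in computations they are replaced by finite sums over a mesh.
Zhang, Bolin, Engelke and Huser showed that, for a convex kernel $G$ and two sites at distance $h$, the residual tail dependence coefficient of these sums tends to $1/2+G(h)/\{2G(0)\}$ as the mesh is refined.
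We give a self-contained proof that takes about a page.
Markov's inequality identifies the coefficient as a maximum over the unit simplex.
We never compute this maximum, because two averages bound it from either side and have the same limit.
The proof needs no densities, works in every dimension, and gives error bounds for a fixed mesh.
The same bounds determine the limit for non-convex kernels, and show that the formula conjectured for that case has to be corrected.
\end{abstract}

\section{Introduction}

A moving average process is obtained by smoothing an independently scattered random measure $\M$ on a Borel set $\mathcal D\subset\R^d$ with a kernel $G$,
\begin{equation}\label{process}
u(\bm s)=\int_{\mathcal D}G(\|\bm s-\bm t\|)\,\M(\mathrm d\bm t).
\end{equation}
The type G Mat\'ern fields of \citet{Bolin} have this form, and the non-Gaussian Ornstein--Uhlenbeck (OU) processes of \citet{BNS} are one-sided versions of it.
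To compute with \eqref{process}, one chooses disjoint bounded cells $D_1,\dots,D_J\subset\mathcal D$ and evaluation points $\bm t_i\in D_i$, and uses the integral approximation
\begin{equation}\label{approx}
u_n(\bm s)=\sum_{i=1}^J G(\|\bm s-\bm t_i\|)\,\M(D_i).
\end{equation}
Here $n$ indexes a sequence of meshes, and $J$, $D_i$ and $\bm t_i$ all depend on $n$.

For a pair $(X_1,X_2)$ with marginal distribution functions $F_1,F_2$, the rate at which joint extremes become rare is summarized by the residual tail dependence coefficient \citep{LT},
\begin{equation}\label{eta}
\eta=\lim_{q\uparrow1}\frac{\log(1-q)}{\log\Pr\{F_1(X_1)>q,\ F_2(X_2)>q\}}.
\end{equation}
If $\eta<1$, the joint probability is $o(1-q)$, so that the pair is asymptotically independent.

Let $\eta_n$ be this coefficient for $(u_n(\bm s_1),u_n(\bm s_2))$, and let $h=\|\bm s_1-\bm s_2\|>0$.
The main theorem of \citet[Theorem 4.1]{ZBEH} states that, for exponential-tailed noise and a convex decreasing kernel,
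\begin{equation}\label{limit}
\lim_{n\to\infty}\eta_n=\frac12+\frac{G(h)}{2G(0)}.
\end{equation}
Their proof has three stages.
They embed the pair in a vector of dimension $J$ and apply the limit set theory of \citet{NW} to its density.
They then solve the resulting minimization problem by induction on $J$, which gives a closed formula for $\eta_n$ in terms of pairs of cells.
Finally, they optimize this formula over two points of the plane by reflection, reduction to a line segment and differentiation.

Our proof replaces the first stage by a direct tail estimate and removes the other two optimizations.
The estimate shows that $\eta_n$ is the largest value, over all ways of spreading a unit mass on the cells, of the smaller of the two normalized responses at $\bm s_1$ and $\bm s_2$.
Placing half of the mass next to each site gives a lower bound.
Replacing the smaller response by the mean response gives an upper bound that involves one cell at a time, and the triangle inequality and convexity dispose of it.
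The whole argument consists of \eqref{logtail}, Lemma~\ref{tail} and the proofs of Proposition~\ref{simplex} and Theorem~\ref{main}.
It quotes no result from extreme value theory.

The closest earlier work on the tail estimate is by \citet{JD16,JD18}, who showed that joint exceedances of power products of independent regularly varying variables are governed by a linear program.
After taking logarithms, Proposition~\ref{simplex} is a normalized form of that program.
The two inequalities in Lemma~\ref{tail} are those of \citet[proof of Theorem 3.1]{JD18}, and we claim no novelty for them.
That theorem allows coefficients of both signs, and its upper bound requires some of the summands to be bounded below; with non-negative coefficients this restriction and the supporting linear programming lemma are unnecessary.
The reading of $\eta$ as a large deviation rate is developed by \citet{deValk}.
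Our contribution is to pass from the unsolved program directly to \eqref{limit}, and to the corresponding limit for non-convex kernels.
For other kernels and noises, see \citet{Opitz} on indicator kernels and \citet{KH} on Cauchy noise.

\section{Preliminaries on Exponential Tails}\label{prelim}

The survival function $\bar F$ of a random variable $Y$ belongs to the class $\mathscr L_\beta$, $\beta>0$, if $\bar F(x-t)/\bar F(x)\to e^{\beta t}$ as $x\to\infty$ for every real $t$.
In that case $\log\bar F(k+1)-\log\bar F(k)\to-\beta$.
Summing over integers $k$ and using the monotonicity of $\bar F$ gives
\begin{equation}\label{logtail}
\log\Pr(Y>x)\sim-\beta x,\qquad x\to\infty.
\end{equation}
This is the only property of the noise distribution that we use.
It implies that $\Pr(Y>0)>0$ and that $\E\,e^{\theta Y^+}<\infty$ for $0<\theta<\beta$, where $Y^+=\max(Y,0)$.

\section{Linear Transformations}\label{linear}

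\subsection{General Framework}

Consider
\begin{equation}\label{model}
X_j=\bm a_j^\top\bm Y=\sum_{i=1}^J a_{ji}Y_i,\qquad j=1,2,
\end{equation}
under the following assumptions:
\begin{enumerate}[label=\textbf{A.\arabic*},ref=A.\arabic*]
\item\label{A1} $Y_1,\dots,Y_J$ are independent, and each satisfies \eqref{logtail} with the same $\beta>0$;
\item\label{A2} all $a_{ji}$ are non-negative, and $\max_i a_{1i}=\max_i a_{2i}=1$.
\end{enumerate}
The normalization in \ref{A2} costs nothing, since multiplying $X_j$ by a positive constant leaves $F_j(X_j)$ unchanged.
Write $S=\{\bm p\in[0,\infty)^J:\sum_i p_i=1\}$ for the unit simplex.
Proofs are collected in the appendices.

\subsection{Residual Tail Dependence}

\begin{proposition}\label{simplex}
Under \ref{A1} and \ref{A2}, the limit \eqref{eta} exists and equals
\begin{equation}\label{maxmin}
\eta=\max_{\bm p\in S}\,\min(\bm a_1^\top\bm p,\ \bm a_2^\top\bm p).
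\end{equation}
In particular, for any indices $k$ and $l$, not necessarily distinct,
\begin{equation}\label{sandwich}
\min_{j=1,2}\frac{a_{jk}+a_{jl}}2\ \le\ \eta\ \le\ \max_{i}\frac{a_{1i}+a_{2i}}2.
\end{equation}
\end{proposition}

By \eqref{sandwich}, $\eta=1$ if some column $(a_{1i},a_{2i})$ equals $(1,1)$, and $\eta<1$ otherwise.
The main theorem uses only \eqref{sandwich}.
The following example serves for one-sided integrals.

\begin{example}\label{onesided}
Let $\rho\in[0,1]$.
Suppose that $(1,\rho)$ and $(0,1)$ are columns, and that every column is componentwise at most one of these two.
Moving all mass onto these two columns cannot decrease the minimum in \eqref{maxmin}, so
\[
\eta=\max_{0\le p\le1}\min(p,\ \rho p+1-p)=\frac1{2-\rho}.
\]
\end{example}

Although we do not need it, the closed formula of \citet[Proposition 3.3]{ZBEH} can also be read off from \eqref{maxmin}.

\begin{corollary}\label{closed}
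Assume \ref{A1} and \ref{A2}, and put $c_i=\min(a_{1i},a_{2i})$ and $w_i=a_{1i}-a_{2i}$.
With the convention $0/0=0$,
\[
\eta=\max_{k,l}\,\max\Big\{c_k,\ c_l,\ \frac{|a_{1k}a_{2l}-a_{1l}a_{2k}|}{|w_k|+|w_l|}\Big\}.
\]
\end{corollary}

\section{Moving Average Processes}\label{moving}

\subsection{Main Results}

We return to \eqref{approx}, in any dimension $d$, and assume that:
\begin{enumerate}[label=\textbf{B.\arabic*},ref=B.\arabic*]
\item\label{B1} $G$ is non-negative, continuous and strictly decreasing on $(0,\infty)$, and $G(0)=\lim_{r\downarrow0}G(r)\in(0,\infty]$;
\item\label{B2} for each mesh, $\M(D_1),\dots,\M(D_J)$ are independent and satisfy \eqref{logtail} with the same $\beta>0$.
\end{enumerate}
By Section~\ref{prelim}, \ref{B2} is weaker than the condition of \citet{ZBEH}, who require absolutely continuous laws with tails in $\mathscr L_\beta$.
If $G(0)=\infty$, we read $c/G(0)$ as zero, and the evaluation points must avoid the two sites for \eqref{approx} to be finite.

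The fineness of the mesh enters only through
\[
\delta_n=\max_{j=1,2}\,\min_i\|\bm s_j-\bm t_i\|.
\]
\citet{ZBEH} describe refinement by saying that the mesh nodes become dense.
They take this to include the pointwise convergence of the step kernel $\sum_iG(\|\bm s-\bm t_i\|)1_{D_i}(\bm t)$ to $G(\|\bm s-\bm t\|)$, which is what makes $u_n$ an approximation of $u$.
At $\bm t=\bm s=\bm s_j$ this convergence gives $\delta_n\to0$, and their proof uses refinement in this form.
Appendix~\ref{additional} shows that the theorem has to be read in this way.

\begin{theorem}\label{main}
Assume \ref{B1} and \ref{B2}, and let $G$ be convex.
Whenever $\delta_n\le h/2$,
\begin{equation}\label{bounds}
\frac12+\frac{G(h+\delta_n)}{2G(0)}\ \le\ \eta_n\ \le\ \frac12+\frac{G(h-\delta_n)}{2G(\delta_n)}.
\end{equation}
Hence $u_n(\bm s_1)$ and $u_n(\bm s_2)$ are asymptotically independent as soon as $\delta_n<h/2$, and if $\delta_n\to0$, then
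\[
\lim_{n\to\infty}\eta_n=\frac12+\frac{G(h)}{2G(0)}.
\]
\end{theorem}

The two sides of \eqref{bounds} come from the two sides of \eqref{sandwich}.
Convexity is used once, to place the maximum of $r\mapsto G(r)+G(h-r)$ at an endpoint.
Leaving this maximum as it stands gives the limit for every kernel.

\begin{theorem}\label{nonconvex}
Assume \ref{B1} and \ref{B2}, and suppose that $\min_i\|\bm t-\bm t_i\|\to0$ for every $\bm t$ on the segment from $\bm s_1$ to $\bm s_2$.
If $G(0)<\infty$, then
\[
\lim_{n\to\infty}\eta_n=\max_{0\le r\le h}\frac{G(r)+G(h-r)}{2G(0)}.
\]
If $G(0)=\infty$, the limit is $1/2$.
\end{theorem}

Next, let $d=1$ and consider the one-sided integral $u(s)=\int_{-\infty}^sG(s-t)\,\M(\mathrm dt)$ at $s_1<s_2\le T$, with $h=s_2-s_1$.
For a partition $-n=t_0<\dots<t_J=T$ with cells $[t_i,t_{i+1})$, its approximation is
\begin{equation}\label{causal}
u_n(s)=\sum_{i:\,t_{i+1}\le s}G(s-t_i)\,\M([t_i,t_{i+1})).
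\end{equation}
Example~\ref{onesided} recovers Theorem 4.2 of \citet{ZBEH}.

\begin{theorem}\label{causalthm}
Assume \ref{B1} and \ref{B2}, and suppose that $\min_i|t-t_i|\to0$ for every $t\le T$.
Then the coefficient $\eta_n$ of the approximation \eqref{causal} tends to $1/\{2-G(h)/G(0)\}$.
\end{theorem}

\subsection{Non-Gaussian OU Processes}

Let $u(s)=\int_{-\infty}^se^{-a(s-t)}\,\mathrm dz(at)$ be the stationary OU process with rate $a>0$ driven by a L\'evy process $z$.
Here no approximation is needed, and we obtain Theorem 4.3 of \citet{ZBEH} under a weaker assumption on the marginal law.

\begin{theorem}\label{OU}
If $u(0)$ satisfies \eqref{logtail}, then for $s_1\ne s_2$ the pair $(u(s_1),u(s_2))$ is asymptotically independent, with $\eta=1/(2-e^{-a|s_2-s_1|})$.
\end{theorem}

\subsection{Type G Mat\'ern Random Fields}

For the Mat\'ern field on $\R^2$ with operator $(\kappa^2-\Delta)^{\alpha/2}$, the kernel is proportional to $(\kappa r)^\mu K_\mu(\kappa r)$, where $\mu=\alpha/2-1$ and $K_\mu$ is the modified Bessel function of the second kind.
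It is not convex when $\alpha>3$.
For non-convex kernels, \citet{ZBEH} conjectured the limit
\begin{equation}\label{conj}
\max\Big\{\frac12+\frac{G(h)}{2G(0)},\ \frac{G(h/2)}{G(0)}\Big\},
\end{equation}
which amounts to keeping only $r=0$ and $r=h/2$ in Theorem~\ref{nonconvex}.

The conjecture fails for every $\alpha>3$.
Indeed, $\{x^\mu K_\mu(x)\}'=-x^\mu K_{\mu-1}(x)$ is negative and, for $\mu>1/2$, tends to zero as $x\downarrow0$.
The right derivative of $G(r)+G(h-r)$ at $r=0$ is therefore $-G'(h)>0$, so $r=0$ is never a maximizer.
Yet \eqref{conj} equals the value at $r=0$ once $h$ is so large that $2G(h/2)\le G(0)$.

The discrepancy can be small.
For $\alpha=5$ and $\kappa=1$, the kernel is proportional to $(1+r)e^{-r}$.
At $h=2.5$, the value of \eqref{conj} is below $0.645$, while the choice $r=0.4$ shows that the limit exceeds $0.659$.

\section{Conclusion}

The limit \eqref{limit} follows from one tail estimate and the two averages in \eqref{sandwich}.
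These averages agree in the limit because the two sites play symmetric roles, so the exact coefficient of a given mesh is never required.
Except in the OU case, our statements concern the approximations $u_n$, as do those of \citet{ZBEH}.
We make no claim about interchanging the limits in $n$ and $q$.

\appendix

\section{Lemma and Proofs for Section~\ref{linear}}

A single lemma gives both the marginal and the joint tails.

\begin{lemma}\label{tail}
Assume \ref{A1}.
Let $\phi:\R^J\to\R$ be continuous and non-decreasing in each coordinate, with $\phi(t\bm y)=t\phi(\bm y)$ for $t\ge0$.
If $m=\max_S\phi>0$, then
\[
\log\Pr\{\phi(\bm Y)>x\}\sim-\beta x/m,\qquad x\to\infty.
\]
\end{lemma}

\begin{proof}
Monotonicity and homogeneity give $\phi(\bm Y)\le\phi(Y_1^+,\dots,Y_J^+)\le m\sum_iY_i^+$.
By Markov's inequality, for every $\theta\in(0,\beta)$,
\[
\Pr\{\phi(\bm Y)>x\}\le e^{-\theta x/m}\prod_i\E\,e^{\theta Y_i^+}=O(e^{-\theta x/m}).
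\]
Conversely, take $\bm p\in S$ with $\phi(\bm p)=m$.
If $Y_i>p_i(x+1)/m$ for all $i$, then $\phi(\bm Y)\ge x+1$.
Thus, by \eqref{logtail},
\[
\Pr\{\phi(\bm Y)>x\}\ge\prod_i\Pr\{Y_i>p_i(x+1)/m\}=e^{-\beta x/m+o(x)},
\]
where the factors with $p_i=0$ are positive constants.
Letting $\theta\uparrow\beta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{simplex}]
Let $m$ be the right-hand side of \eqref{maxmin}.
It is positive, as the uniform vector $\bm p$ shows.
Lemma~\ref{tail}, applied to $\bm a_1^\top\bm y$, to $\bm a_2^\top\bm y$ and to their minimum, gives
\[
\log\Pr(X_j>x)\sim-\beta x,\qquad\log\Pr(X_1>x,\ X_2>x)\sim-\beta x/m.
\]
Write $1-q=e^{-\beta x}$ and fix $\varepsilon\in(0,1)$.
For large $x$, the first relation yields $F_j((1-\varepsilon)x)<q<F_j((1+\varepsilon)x)$, and hence
\[
\{X_j>(1+\varepsilon)x\}\subset\{F_j(X_j)>q\}\subset\{X_j>(1-\varepsilon)x\},\qquad j=1,2.
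\]
By the second relation, every limit point of the ratio in \eqref{eta} lies between $m/(1+\varepsilon)$ and $m/(1-\varepsilon)$.
So $\eta=m$.

For the lower bound in \eqref{sandwich}, put mass $1/2$ on each of $k$ and $l$.
For the upper bound, note that $\min(\bm a_1^\top\bm p,\bm a_2^\top\bm p)\le\sum_ip_i(a_{1i}+a_{2i})/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{closed}]
By \eqref{maxmin}, $\eta$ is the maximum of $\min(x_1,x_2)$ over the convex hull of the columns.
This function increases in the direction $(1,1)$, so its maximum is attained on the boundary, that is, on a segment joining two columns $k$ and $l$.
It is linear on each side of the diagonal.
Its maximum on the segment is therefore $c_k$, $c_l$ or, when $w_kw_l<0$, its value where the segment crosses the diagonal.
That value is $(|w_l|a_{2k}+|w_k|a_{2l})/(|w_k|+|w_l|)$, which is the stated quotient.
When $w_kw_l\ge0$, we have $a_{1k}a_{2l}-a_{1l}a_{2k}=w_kc_l-w_lc_k$, so the quotient is at most $\max(c_k,c_l)$ and may be included without changing the maximum.
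\end{proof}

\section{Proofs for Section~\ref{moving}}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\delta=\delta_n$ and $r_{ji}=\|\bm s_j-\bm t_i\|$.
Let $\bm t_k$ and $\bm t_l$ be evaluation points nearest to $\bm s_1$ and $\bm s_2$, so that $r_{1k},r_{2l}\le\delta$.
Proposition~\ref{simplex} applies with $Y_i=\M(D_i)$ and
\[
a_{1i}=G(r_{1i})/G(r_{1k}),\qquad a_{2i}=G(r_{2i})/G(r_{2l}).
\]

\emph{Lower bound.}
We have $a_{1k}=a_{2l}=1$.
Since $r_{1l},r_{2k}\le h+\delta$, both $a_{1l}$ and $a_{2k}$ are at least $G(h+\delta)/G(0)$.
Now use the left side of \eqref{sandwich}.

\emph{Upper bound.}
Fix $i$ and put $x_j=\max(r_{ji},\delta)$.
Since $a_{ji}\le1$ and $a_{ji}\le G(r_{ji})/G(\delta)$, we have $a_{ji}\le G(x_j)/G(\delta)$.
By the triangle inequality, $x_1+x_2\ge h\ge2\delta$.
Decrease $x_1$ and $x_2$, keeping both at least $\delta$, until their sum is $h$; this can only increase $G(x_1)+G(x_2)$.
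The right side of \eqref{sandwich} therefore gives
\begin{equation}\label{upper}
\eta_n\le\max_{\delta\le r\le h-\delta}\frac{G(r)+G(h-r)}{2G(\delta)}.
\end{equation}
The numerator is convex in $r$, so it is largest at an endpoint, where it equals $G(\delta)+G(h-\delta)$.

This proves \eqref{bounds}.
The upper bound is less than one if $\delta<h/2$.
As $\delta\to0$, both bounds tend to $1/2+G(h)/\{2G(0)\}$, whether or not $G(0)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonconvex}]
We have $\delta_n\to0$, and neither \eqref{upper} nor the lower bound in \eqref{bounds} used convexity.
If $G(0)=\infty$, they give $1/2\le\eta_n\le1/2+G(h/2)/\{2G(\delta_n)\}$, so $\eta_n\to1/2$.

If $G(0)<\infty$, then \eqref{upper} bounds $\limsup\eta_n$ by the stated maximum.
Let $r$ attain this maximum.
Choose evaluation points $\bm t_k$ and $\bm t_l$ that converge to the points of the segment at distance $r$ from $\bm s_1$ and from $\bm s_2$, respectively.
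Then $a_{1k},a_{2l}\to G(r)/G(0)$ and $a_{1l},a_{2k}\to G(h-r)/G(0)$, and \eqref{sandwich} gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{causalthm}]
Let $k$ and $l$ be the last indices in the sums \eqref{causal} for $s_1$ and $s_2$.
Since the partition points become dense, $t_k\to s_1$, $t_l\to s_2$, and $k<l$ for large $n$.
After normalization, column $l$ is $(0,1)$ and column $k$ is $(1,\rho_n)$, where $\rho_n=G(s_2-t_k)/G(s_2-t_l)$.
As $G$ is decreasing, column $k$ dominates the columns $i<k$, and column $l$ dominates those with $k<i<l$.
Example~\ref{onesided} gives $\eta_n=1/(2-\rho_n)$, and $\rho_n\to G(h)/G(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{OU}]
Let $s_1<s_2$, $\rho=e^{-a(s_2-s_1)}$ and $V=u(s_1)$.
Then $u(s_2)=\rho V+W$, where $W$ is independent of $V$, and $\rho V+W$ has the law of $V$.
By Example~\ref{onesided}, it suffices to show that $W$ satisfies \eqref{logtail}.

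The inequality $\Pr(V>x)\ge\Pr(V>0)\Pr(W>x)$ gives the upper estimate, and shows that $\E\,e^{\theta W}<\infty$ for $0<\theta<\beta$.
For the lower estimate, fix $\varepsilon\in(0,1)$ and put $c=\varepsilon(1-\rho)/\rho$.
If $\rho V+W>x$ and $W\le(1-\varepsilon)x$, then $\rho V>\varepsilon x$, and so $V+W>(1+c)x$.
Hence
\[
\Pr(V>x)\le\Pr\{W>(1-\varepsilon)x\}+\Pr\{V+W>(1+c)x\}.
\]
By Markov's inequality with $\beta/(1+c)<\theta<\beta$, the last term is $O(e^{-\theta(1+c)x})=o\{\Pr(V>x)\}$.
Thus $\liminf x^{-1}\log\Pr(W>x)\ge-\beta/(1-\varepsilon)$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{Additional Remark on the Mesh}\label{additional}

If triangles may be arbitrarily thin, dense nodes alone imply neither the convergence of the step kernels nor \eqref{limit}.
Take $\mathcal D=[-1,1]^2$ and the sites $(\pm1/2,0)$.
Cut $\mathcal D$ into $n$ equal horizontal strips, cut each strip along the vertical axis, and halve each of the resulting rectangles by a diagonal.
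Split every triangle that has a side on the axis into three, at a new interior node.
The new nodes can be chosen to become dense, yet every triangle touches the axis, so all $\bm t_i$ may be taken within $1/n$ of it.
Then $G(r_{1i})/G(r_{2i})\to1$ uniformly in $i$, and \eqref{sandwich}, with $k=l$ the index of the point nearest to $\bm s_1$, gives $\eta_n\to1$.

\end{document}
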